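\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Formal and biholomorphic equivalences]{Formal and biholomorphic equivalences of real submanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32V40, 32V35}

\begin{abstract}
We give a short proof of the theorem of Baouendi, Rothschild and Zaitsev that, off a proper real-analytic subvariety of a real-analytic submanifold of $\C^N$, every equivalence of sufficiently high finite order is approximated by a biholomorphic one. The exceptional subvariety is the same as theirs. Neither the theory of Segre sets nor Wavrik's approximation theorem is used.
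\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ and $M'$ be real-analytic submanifolds of $\C^N$ of equal dimension, with (vector valued) local defining functions $\rho(Z,\bar Z)$ and $\rho'(Z,\bar Z)$ near $p\in M$ and $p'\in M'$. Let $x\mapsto Z(x)$ be a real-analytic parametrization of $M$ with $Z(0)=p$. Consider a $\C^N$-valued formal power series $H$ in $Z-p$, with $H(p)=p'$ and with invertible linear part. For an integer $k>1$, it is a {\em $k$-equivalence} between $(M,p)$ and $(M',p')$ if
$$\rho'\big(H(Z(x)),\overline{H(Z(x))}\big)=O(|x|^k).$$
It is a {\em formal equivalence} if this holds for every $k$, and a {\em biholomorphic equivalence} if moreover $H$ converges. Our purpose is to give a simple proof of the main result of \cite{BRZ}.

\begin{Thm}[Baouendi--Rothschild--Zaitsev]\label{main}
Every connected real-analytic submanifold $M\subset\C^N$ contains a closed proper real-analytic subvariety $V$ with the following property. Given $p\in M\setminus V$, a real-analytic submanifold $M'\subset\C^N$, a point $p'\in M'$ and an integer $\kappa>1$, there is an integer $k>1$ such that to each $k$-equivalence $H$ between $(M,p)$ and $(M',p')$ there corresponds a biholomorphic equivalence $\widehat H$ between these germs with $\widehat H(Z)=H(Z)+O(|Z-p|^\kappa)$.
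\end{Thm}

The subvariety $V$, which we describe in \S\ref{variety}, is exactly that of \cite{BRZ}. The theorem has the following direct consequence.

\begin{Cor}
If $p\in M\setminus V$ and $(M',p')$ is $k$-equivalent to $(M,p)$ for every $k>1$, in particular if it is formally equivalent to $(M,p)$, then the two germs are biholomorphically equivalent.
\end{Cor}

That formal equivalence implies biholomorphic equivalence was shown by Chern and Moser \cite{CM} for Levi nondegenerate hypersurfaces, and by Baouendi, Ebenfelt and Rothschild \cite{BER99} for finitely nondegenerate generic submanifolds of finite type. Baouendi, Mir and Rothschild \cite{BMR} later removed the nondegeneracy assumption. Theorem~\ref{main} also covers manifolds that are nowhere of finite type. Some exceptional set is needed, by the examples of Moser and Webster \cite{MW} and of Kossovskiy and Shafikov \cite{KS}. We refer to \cite{Mir} and \cite{LM} for surveys.

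The only earlier proof of Theorem~\ref{main} known to us is the original one. It reduces both $M$ and $M'$ to generic, finitely nondegenerate submanifolds and iterates a reflection identity along Segre sets, keeping track of error terms and of polynomial dependence on jets. It then inverts a Segre map by a singular implicit function theorem and a Laurent expansion, and applies the theorems of Wavrik \cite{Wav} and Artin \cite{Artin}.

From \cite{BRZ} we keep the plan of expressing $H$ through its jets along a transversal to the CR orbits and applying Artin's theorem to these jets. Two points account for the brevity of the proof below. The first is Lemma~\ref{adm}: the families of transformations along which a formal map is an analytic function of its own jets can be composed, and certain of their parameters can be frozen at nonzero values. This elementary fact replaces normal coordinates, Segre maps, the theorem on their rank, and their inversion. The second is that degeneracy is removed by composing $H$ with a formal automorphism of $M$. Thus there is no reduction to special submanifolds, and no structure theory for $M'$ is required.

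The other ideas are borrowed. The passage from $k$-equivalences to formal ones, which disposes of the error terms and of Wavrik's theorem, is due to Zaitsev \cite{Z11}. The derivation of the reflection identity is standard (see \cite{BER}, \cite{BER99}). Flows of complexified CR vector fields were applied to formal maps of minimal submanifolds by Merker \cite{Me1}, \cite{Me2}. Conjugating one flow by others is the device of Sussmann's orbit theorem \cite{Sus}; here it plays the part of the Segre chains returning to the base point in \cite{Z97}, \cite{BER99}, \cite{Me1}. We prove all that we need of this material. Beyond textbook facts, we quote only Artin's theorem (Theorem~\ref{artin}) and Whitney's theorem \cite{Wh} that a real algebraic set has finitely many connected components.

The paper is arranged as follows. In \S\ref{variety} and \S\ref{local} we construct $V$ and describe $M$ near a point outside it. In \S\ref{red} we reduce Theorem~\ref{main} to a statement about a single formal equivalence. The reflection identity is obtained in \S\ref{reflection} and the parametrization by jets in \S\ref{flows}. The proof is finished in \S\ref{final}.

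\section{The exceptional subvariety $V$}\label{variety}

Write $\rho=(\rho^1,\ldots,\rho^d)$, and regard the gradients $\rho^i_Z$ and $\rho^i_{\bar Z}$ as row vectors. For $q\in M$, let $T^{0,1}_qM$ be the space of vectors $\sum a_j\,\partial/\partial\bar Z_j$ that annihilate $\rho$ at $q$. A point of $M$ is a {\em CR point} if $\dim T_q^{0,1}M$ is constant near it. Near such a point choose real-analytic vector fields $L_1,\ldots,L_n$, not necessarily independent, that span $T^{0,1}M$. For a possibly empty sequence $\alpha=(\alpha_1,\ldots,\alpha_s)$ of indices, put $L^\alpha:=L_{\alpha_1}\cdots L_{\alpha_s}$ and $|\alpha|:=s$. We define
\begin{itemize}
\item $E(q)\subset\C^N$ to be the span of all the vectors $(L^\alpha\rho^i_Z)(q)$;
\item $\mathfrak g(q)\subset\C T_qM$ to be the span of the values at $q$ of the $L_j$, the $\bar L_j$, and their iterated brackets.
\end{itemize}
By the Leibniz rule, these spaces do not depend on the choice of $\rho$ and of the $L_j$.

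Let $V$ be the complement in $M$ of the set of CR points near which $\dim E(q)$ and $\dim\mathfrak g(q)$ are constant. In the language of \cite[\S2]{BRZ}, $M\setminus V$ consists of the CR points of minimum degeneracy and minimum orbit codimension.

\begin{Pro}\label{V}
The set $V$ is a closed, nowhere dense, real-analytic subvariety of $M$.
\end{Pro}

\begin{proof}
Let $U$ be a small connected coordinate neighborhood of an arbitrary point of $M$. Consider a family of vector valued functions on $U$, all extending holomorphically to one complex neighborhood of $U$. Let $e$ be the largest rank of the family at a point of $U$. The points where the rank is smaller form the {\em singular set} of the family. This is the common zero set of the $e\times e$ minors. It is therefore closed and nowhere dense, and it is real-analytic because any intersection of complex-analytic sets is analytic. Its complement is exactly the set where the rank is locally constant.

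Take first the family $(\rho^i_{\bar Z})$, whose singular set consists of the non-CR points of $U$. To each $e\times(e+1)$ submatrix of $\rho_{\bar Z}$ adjoin the row of the corresponding symbols $\partial/\partial\bar Z_j$, and expand the determinant along this row. The resulting vector fields $L_1,\ldots,L_n$ are tangent to $M$, since the minors of $\rho_{\bar Z}$ of size $e+1$ vanish on $U$. By Cramer's rule they span $T^{0,1}M$ at each CR point of $U$. Hence $V\cap U$ is the union of the singular sets of three families: the $\rho^i_{\bar Z}$, the $L^\alpha\rho^i_Z$, and the $L_j,\bar L_j$ together with their iterated brackets.
\end{proof}

\section{Local structure of $M$ outside $V$}\label{local}

Assume that $0\in M\setminus V$ and put $m:=\dim M$. Near $0$ the spaces $\mathfrak g(q)$ form a real-analytic bundle, stable under conjugation and brackets. By the Frobenius theorem we may choose the parametrization $Z(x)$, with $Z(0)=0$ and $x=(y,u)\in\R^a\times\R^{m-a}$, so that this bundle is spanned by $\partial/\partial y_1,\ldots,\partial/\partial y_a$. Then
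\begin{equation}\label{frob}
L_ju=\bar L_ju=0\quad(1\le j\le n),\qquad \mathfrak g(0)=\C^a\times\{0\}.
\end{equation}
From now on we regard real-analytic functions and vector fields on $(M,0)$ as holomorphic ones on $(\C^m,0)$. A bar over a power series denotes conjugation of its coefficients.

The space $T^{0,1}_0M$ is the kernel of $dZ(0)\colon\C^m\to\C^N$. Let $\xi$ be a maximal set of components of $Z(x)$ with independent differentials at $0$, and complete it to holomorphic coordinates $(\xi,\eta)$ centered at $0\in\C^m$. The $L_j$ annihilate $\xi$ and span the kernel of $d\xi$ at $0$. Hence they generate the same module of germs of vector fields as the $\partial/\partial\eta_i$, and a series annihilated by all the $L_j$ is a series in $\xi$ alone. This proves the following form of a result of Tomassini \cite{Tom}.

\begin{Lem}\label{ext}
If $g\in\C\{x\}$ and $L_jg=0$ for all $j$, then $g(x)=G(Z(x))$ for some $G\in\C\{Z\}$ with the same order of vanishing at $0$ as $g$.
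\end{Lem}

The next lemma is a version of Freeman's straightening theorem \cite{Fr}; compare \cite[\S3]{BRZ}. Put $r:=N-\dim E(0)$.

\begin{Lem}\label{straight}
After a permutation of the coordinates, we can write $Z=(Z^1,Z^2)\in\C^{N-r}\times\C^r$ so that the following hold.
\begin{enumerate}
\item[(i)] $E(0)$ and the gradients of the components of $Z^2$ span $\C^N$.
\item[(ii)] There is a holomorphic germ $\gamma=(\gamma^1,\gamma^2)\colon(\C^r\times\C^N,0)\to(\C^N,0)$ sending $\C^r\times M$ into $M$, with $\gamma(0,Z)=Z$ and $\gamma^2(s,Z)=Z^2+s$.
\end{enumerate}
\end{Lem}

\begin{proof}
The $\C\{x\}$-module $\mathcal E$ generated by the rows $L^\alpha\rho^i_Z$ is stable under the $L_j$. Choose $N-r$ generators that are independent at $0$. After a permutation of the coordinates and multiplication on the left by an invertible matrix, they become the rows of a matrix $(I,B(x))$. This gives (i).

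Since $\dim E$ is constant, these rows span $E(q)$ for all $q\in M$ near $0$. Hence an element of $\mathcal E$ whose first $N-r$ entries vanish is zero. Applying this to the rows of $L_j(I,B)=(0,L_jB)$, we get $L_jB=0$. By Lemma~\ref{ext}, $B$ extends to a holomorphic matrix $B(Z)$. For $s\in\C^r$, the holomorphic field $v_s(Z):=(-B(Z)s,s)$ satisfies $\rho_Zv_s=0$ on $M$. By conjugation also $\rho_{\bar Z}\bar v_s=0$ on $M$, so $v_s$ is tangent to $M$. Its time one flow $\gamma(s,\cdot)$ satisfies (ii).
\end{proof}

\section{Reduction of Theorem~\ref{main} to the case of formal equivalences}\label{red}

We shall deduce Theorem~\ref{main} from the following statement, whose proof occupies \S\ref{reflection}--\S\ref{final}.

\begin{Thm}\label{tech}
Let $0\in M\setminus V$ and $\kappa>1$. If there is a formal equivalence $H(Z)=Z+O(|Z|^\kappa)$ between $(M,0)$ and $(M',0)$, then there is also a biholomorphic equivalence $\widehat H(Z)=Z+O(|Z|^\kappa)$ between them.
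\end{Thm}

The reduction rests on a result of Zaitsev \cite{Z11}, valid at every point. We include his argument.

\begin{Pro}\label{formal}
Let $(M,0)$ and $(M',0)$ be germs of real-analytic submanifolds of $\C^N$ of equal dimension. For each $\kappa>1$ there is $k>1$ such that every $k$-equivalence between them agrees modulo $O(|Z|^\kappa)$ with a formal equivalence.
\end{Pro}

\begin{proof}
Let $J_k$ be the Lie group of invertible formal self-maps of $(\C^N,0)$ modulo $O(|Z|^k)$. It acts by substitution on $\C[[Z,\bar Z]]/\mathfrak m^k$, where $\mathfrak m$ is the maximal ideal. The ideals $\I_k$ and $\I'_k$ generated in this algebra by $\rho$ and $\rho'$ have the same finite dimension. A map $H$ is a $k$-equivalence if and only if $H^*\I'_k\subset\I_k$, that is, $H^*\I'_k=\I_k$. Thus the set $S_k\subset J_k$ of classes of $k$-equivalences is either empty or a coset $HG_k$ of the stabilizer $G_k$ of $\I_k$. If some $S_k$ is empty, that value of $k$ will do. We assume that none is.

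The Lie group $G_k$ is a real algebraic set (with the reciprocal of the Jacobian as an extra coordinate), so it has finitely many components. Truncation sends $G_{k+1}$ into $G_k$ and $S_{k+1}$ into $S_k$. Fix $i>1$ and let $\pi_i$ denote truncation to $J_i$. The image under $\pi_i$ of the identity component of $G_k$ is a connected Lie subgroup whose Lie algebra decreases with $k$. For large $k$ it is therefore a fixed group, and it has finite index in $\pi_iG_k$. It follows that the decreasing sequence $(\pi_iG_k)_{k\ge i}$ is eventually constant. Hence so is the decreasing sequence of cosets $(\pi_iS_k)_{k\ge i}$; call its final value $\Sigma_i\subset S_i$.

Taking $k$ large, we see that $\pi_i\Sigma_{i+1}=\Sigma_i$. So each element of $\Sigma_\kappa$ lifts successively to $\Sigma_{\kappa+1},\Sigma_{\kappa+2},\ldots$, and the lifts define a formal equivalence. Any $k$ with $\pi_\kappa S_k=\Sigma_\kappa$ has the required property.
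\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}, assuming Theorem~{\rm\ref{tech}}]
Take $V$ as in Proposition~\ref{V}, assume $p=p'=0$, and let $k$ be given by Proposition~\ref{formal}. Let $H$ be a $k$-equivalence and $P$ its Taylor polynomial of degree $\kappa-1$, which is a local biholomorphism. There is a formal equivalence $\widetilde H=P+O(|Z|^\kappa)$. Theorem~\ref{tech}, applied to $P^{-1}\circ\widetilde H$, gives a biholomorphic equivalence $F(Z)=Z+O(|Z|^\kappa)$ between $(M,0)$ and $(P^{-1}(M'),0)$. We take $\widehat H:=P\circ F$.
\end{proof}

\section{The reflection identity}\label{reflection}

For a finite tuple $f$ of formal power series in $x$, let $j^\ell f$ denote the tuple of its derivatives of orders $0,\ldots,\ell$. A formal series in $x$ and in finitely many parameters $t$ (or a finite tuple of such series) will be called {\em $f$-analytic} if it equals
$$\Phi\big(t,x,j^\ell f(x)\big)$$
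for some $\ell$ and some $\Phi$ holomorphic near $(0,0,j^\ell f(0))$. The class of $f$-analytic series contains all convergent series. It is closed under differentiation and under substitution into holomorphic functions.

\begin{Pro}\label{basic}
In Theorem~{\rm\ref{tech}}, the formal equivalence $H(Z)=Z+O(|Z|^\kappa)$ can be chosen so that $f:=(h,\bar h)$, where $h(x):=H(Z(x))$, has the following property. For each $X\in\{L_1,\ldots,L_n,\bar L_1,\ldots,\bar L_n\}$ there are an $f$-analytic tuple $b(x)$ and a map $\Psi$, holomorphic near $(0,b(0))$, such that
\begin{equation}\label{star}
f(x)=\Psi(x,b(x)),\qquad Xb=0.
\end{equation}
\end{Pro}

\begin{proof}
We use the notation of Lemma~\ref{straight} and write $H=(H^1,H^2)$. Consider the equation $H^2(\gamma(s,Z))=Z^2$. Its derivative in $s$ at the origin is the identity, and $s=0$ solves it modulo $O(|Z|^\kappa)$. Hence it has a formal solution $s=\sigma(Z)=O(|Z|^\kappa)$. Since $\gamma$ sends $\C^r\times M$ into $M$, the map $\gamma(\sigma(Z),Z)=Z+O(|Z|^\kappa)$ is a formal equivalence of $(M,0)$ with itself. Replacing $H$ by $H(\gamma(\sigma(Z),Z))$, we may therefore assume that
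\begin{equation}\label{norm}
H^2(Z)=Z^2.
\end{equation}

As $H$ is a formal equivalence, $\rho'(H,\bar H)=c\rho$ for a $d\times d$ matrix $c$ of formal series in $(Z,\bar Z)$. Comparing differentials at $0$ shows that $c$ is invertible. Differentiating in $Z$ and restricting to $M$, we obtain
$$\rho_Z=c^{-1}\,\rho'_Z(h,\bar h)\,H_Z(Z(x)).$$
The last factor is annihilated by the $L_j$ and equals $I$ at $0$. By the Leibniz rule there is thus an integer $\ell$ such that
\begin{equation}\label{span}
E(0)\subset\operatorname{span}\big\{L^\alpha[\rho'^{\,i}_Z(h,\bar h)](0):|\alpha|\le\ell,\ 1\le i\le d\big\}.
\end{equation}

In the coordinates $(\bar\xi,\bar\eta)$ conjugate to those of \S\ref{local}, the series $\bar h$ depends on $\bar\xi$ alone. Let $b$ be the tuple of its derivatives of orders $0,\ldots,\ell$ with respect to $\bar\xi$. Then $b$ is $f$-analytic and $\bar L_jb=0$ for all $j$. If $W=(W^1,W^2)\in\C^N$ is an independent variable, the chain rule gives
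$$L^\alpha\big[\rho'(W,\bar h(x))\big]=R_\alpha(W,x,b(x)),\qquad|\alpha|\le\ell,$$
with $R_\alpha$ holomorphic near $(0,0,b(0))$. Since $L_jh=0$, the substitution $W=h(x)$ commutes with $L^\alpha$. By $\rho'(h,\bar h)=0$ and (\ref{norm}), it follows that $W=h(x)$ solves the system
$$R_\alpha(W,x,b(x))=0\quad(|\alpha|\le\ell),\qquad W^2=Z^2(x).$$
For the same reason, the gradients in $W$ of the components of the $R_\alpha$ at $(0,0,b(0))$ are the vectors on the right of (\ref{span}). By Lemma~\ref{straight}(i), the system has rank $N$ in $W$ there. We apply the implicit function theorem to $N$ of its equations, treating $b$ as an independent variable. The uniqueness of formal solutions then shows that $h$ is a holomorphic function of $(x,b(x))$.

Since $\bar h$ is part of $b$, this proves (\ref{star}) for $X=\bar L_j$. The case $X=L_j$ follows by conjugation.
\end{proof}

\section{Parametrization by jets along a transversal}\label{flows}

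The result of this section concerns vector fields only and involves no CR geometry.

\begin{Thm}\label{param}
Let $\mathcal X$ be a set of germs at $0$ of holomorphic vector fields in the variables $x=(y,u)\in\C^a\times\C^{m-a}$. Assume that they annihilate $u$ and that, together with their iterated brackets, they span $\C^a\times\{0\}$ at $0$. Let $f$ be a tuple of formal series that has a representation {\rm(\ref{star})}, with $\Psi$ holomorphic and $b$ an $f$-analytic tuple, for each $X\in\mathcal X$. Then
$$f(y,u)=\Theta\big(y,u,(j^\ell f)(0,u)\big)$$
for some $\ell$ and some map $\Theta$ holomorphic near $(0,0,j^\ell f(0))$.
\end{Thm}

For the proof, call a germ at $(0,0)$ of a holomorphic map $(t,x)\mapsto\phi_t(x)\in\C^m$, with any finite number of parameters $t$, an {\em admissible family} if $\phi_0=\id$, $u\circ\phi_t=u$, and the series $f(\phi_t(x))$ is $f$-analytic. Adding parameters on which the family does not depend preserves admissibility.

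\begin{Lem}\label{adm}
Under the assumptions of Theorem~{\rm\ref{param}}, the following hold.
\begin{enumerate}
\item[(i)] For $X\in\mathcal X$, the flows $e^{tX}$ and $e^{-tX}$ are admissible.
\item[(ii)] If $\phi_t$ and $\psi_t$ are admissible, so is $\phi_t\circ\psi_t$.
\item[(iii)] Let $\phi_{s,t}$ be admissible, with $\phi_{s,0}=\id$ for all small $s$. Then for every sufficiently small fixed $s_0$, the family $t\mapsto\phi_{s_0,t}$ is admissible.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) From $Xb=0$ we get $b(e^{\pm tX}x)=b(x)$. Hence $f(e^{\pm tX}x)=\Psi(e^{\pm tX}x,b(x))$, which is $f$-analytic. Likewise $Xu=0$ shows that the flows preserve $u$.

(ii) Differentiate the $f$-analytic series $f(\psi_t(x))$ in $x$ and multiply by the inverse of the Jacobian matrix of $\psi_t$. Repeating this, we find that $(j^\ell f)(\psi_t(x))$ is $f$-analytic for every $\ell$. Now substitute $\psi_t(x)$ for $x$ in the identity $f(\phi_t(x))=\Phi(t,x,j^\ell f(x))$.

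(iii) We are given an identity
\begin{equation}\label{freeze}
f(\phi_{s,t}(x))=\Phi\big(s,t,x,j^\ell f(x)\big)
\end{equation}
in $\C[[s,t,x]]$. Choose a polydisc $\Delta$ about $s=0$ such that $\phi$ and $\Phi$ are holomorphic for $s\in\Delta$ and for the other variables near their base points. Expand $\phi$ in powers of $(t,x)$, with coefficients in the ring $\mathcal O(\Delta)$ of holomorphic functions on $\Delta$. This expansion has no constant term, because $\phi_{s,0}(0)=0$ for all $s$. It can therefore be substituted into the formal series $f$, and each coefficient of the result is a polynomial in finitely many coefficients of $\phi$. In the same way, $j^\ell f(x)-j^\ell f(0)$ can be substituted into the expansion of $\Phi$ with coefficients in $\mathcal O(\Delta)$.

Thus both sides of (\ref{freeze}) have components in $\mathcal O(\Delta)[[t,x]]$. Corresponding coefficients have the same Taylor series at $s=0$, so they agree on $\Delta$. We may then set $s=s_0$ in (\ref{freeze}) for any $s_0\in\Delta$, which proves (iii).
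\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{param}}]
Let $T\subset\C^a\times\{0\}$ be the linear span of the velocities $\partial_t\phi_t(0)|_{t=0}$ of all admissible families with one parameter. For $\nu\ge0$ and $X,X_1,\ldots,X_\nu\in\mathcal X$, put
$$g_s:=e^{s_1X_1}\circ\cdots\circ e^{s_\nu X_\nu},\qquad \phi_{s,t}:=g_s^{-1}\circ e^{tX}\circ g_s.$$
By Lemma~\ref{adm}(i) and (ii), the family $\phi_{s,t}$ is admissible, and clearly $\phi_{s,0}=\id$. For fixed $s$ it is the flow of the pull-back $g_s^*X$. Hence Lemma~\ref{adm}(iii) gives $(g_s^*X)(0)\in T$ for all small $s$. Differentiating, we see that $T$ contains
$$\partial_{s_1}\cdots\partial_{s_\nu}(g_s^*X)(0)\big|_{s=0}=[X_\nu,[\ldots,[X_1,X]\ldots]](0).$$
Therefore $T=\C^a\times\{0\}$.

Choose admissible one-parameter families $\phi^1,\ldots,\phi^a$ with independent velocities. Their composition $\phi_t:=\phi^1_{t_1}\circ\cdots\circ\phi^a_{t_a}$ is admissible, say $f(\phi_t(x))=\Phi(t,x,j^\ell f(x))$. The map $(t,u)\mapsto\phi_t(0,u)$ preserves $u$ and has invertible differential at $0$. So it has a holomorphic inverse $(y,u)\mapsto(\tau(y,u),u)$, and we conclude that
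\[f(y,u)=\Phi\big(\tau(y,u),(0,u),(j^\ell f)(0,u)\big).\qedhere\]
\end{proof}

\section{Artin's theorem and end of the proof}\label{final}

We use the approximation theorem in the following form.

\begin{Thm}[Artin \cite{Artin}]\label{artin}
Let $A(u,\Lambda)$ be a finite tuple of convergent real power series. Let $\lambda(u)$ be a tuple of formal real power series with $\lambda(0)=0$ and $A(u,\lambda(u))=0$. Then for each $\kappa\ge1$ there is a tuple of convergent real power series $\mu(u)=\lambda(u)+O(|u|^\kappa)$ with $A(u,\mu(u))=0$.
\end{Thm}

\begin{proof}[Proof of Theorem~{\rm\ref{tech}}]
Choose $H$, $h$ and $f$ as in Proposition~\ref{basic}. By (\ref{frob}), Theorem~\ref{param} applies with $\mathcal X=\{L_1,\ldots,L_n,\bar L_1,\ldots,\bar L_n\}$. Let $\lambda(u)\in\R[[u]]^K$ consist of the real and imaginary parts of $(j^\ell f)(0,u)-j^\ell f(0)$. Then $\lambda(0)=0$ and
$$h(y,u)=\Gamma(y,u,\lambda(u))$$
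for some $\Gamma\in\C\{y,u,\Lambda\}^N$ with $\Gamma(0)=0$.

For any $\mu\in\R[[u]]^K$ with $\mu(0)=0$, put $h_\mu(y,u):=\Gamma(y,u,\mu(u))$. Since $\mu$ is real and the $L_j$ differentiate in $y$ only, the conditions
\begin{equation}\label{system}
L_jh_\mu=0\quad(1\le j\le n),\qquad\rho'(h_\mu,\bar h_\mu)=0
\end{equation}
say that the convergent series $L_j\Gamma$ and $\rho'(\Gamma,\bar\Gamma)$ in $(y,u,\Lambda)$ vanish on substituting $\Lambda=\mu(u)$. Expand these series in powers of $y$. The real and imaginary parts of the coefficients generate an ideal in the Noetherian ring $\R\{u,\Lambda\}$. If $A$ is a finite tuple of generators of this ideal, then (\ref{system}) is equivalent to $A(u,\mu(u))=0$.

The series $\lambda$ is a solution, because $h_\lambda=h$. Theorem~\ref{artin} gives a convergent solution $\mu=\lambda+O(|u|^\kappa)$. The series $h_\mu(x)-Z(x)$ is then convergent and annihilated by the $L_j$. It is $O(|x|^\kappa)$, since both $h_\mu(x)-h(x)$ and $h(x)-Z(x)$ are. By Lemma~\ref{ext} there is a holomorphic germ $\widehat H(Z)=Z+O(|Z|^\kappa)$ with $\widehat H(Z(x))=h_\mu(x)$. It is invertible because $\kappa>1$, and by the last equation in (\ref{system}) it is a biholomorphic equivalence between $(M,0)$ and $(M',0)$. This proves Theorem~\ref{tech}, and with it Theorem~\ref{main}.
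\end{proof}

\end{document}
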